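\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathbb{E}^{\mathrm{sep}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\crho}{\check\rho}

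\begin{document}
\title{Generic oper structures in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple group with Coxeter number $h$ and let $X$ be a curve, both over an algebraically closed field of characteristic $p>0$. We prove that every meromorphic $G$-connection on $X$, reducible or not, has a non-degenerate generic oper structure if $p\ge 2h-1$. For classical groups and for $G_2$ it is enough that $p\ge h$, while for $p<h$ the statement is always false. For classical groups and any odd $p$, we determine exactly which connections have such a structure.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
Throughout the paper, $\kk$ is an algebraically closed field of characteristic $p>0$, $\F=\kk(X)$ is the function field of a smooth connected projective curve, and $G$ is a connected reductive group over $\kk$. Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. Grade the Lie algebra $\fg=\bigoplus\fg_j$ by the height of roots, and put $\fg^{(j)}=\bigoplus_{i\ge j}\fg_i$.

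A \emph{connection} is an operator $\nabla=d+A$ with $A\in\fg\otimes\Omega_{\F/\kk}$. It is \emph{equivalent} to its gauge transforms
\[\nabla^g=d+\Ad(g^{-1})A+g^{-1}dg\qquad(g\in G(\F)).\]
We call $\nabla$ a \emph{possibly degenerate oper} if $A\in\fg^{(-1)}\otimes\Omega_{\F/\kk}$. We call it an \emph{oper} if, in addition, $A$ has a non-zero component along every negative simple root. A connection is \emph{irreducible} if none of its gauge transforms has its matrix in the Lie algebra of a proper parabolic subgroup.

In characteristic zero, D.~Arinkin proved that every connection is equivalent to a possibly degenerate oper, and hence that every irreducible connection is equivalent to an oper \cite[Theorem~A, Corollary~1.1]{Ar}. He suggested that irreducibility should be unnecessary. We extend his theorem to all characteristics and prove the stronger statement in positive characteristic, where it turns out to have a threshold.

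Let $h$ be the largest Coxeter number of a simple factor of $G$.

\begin{THEOREM}\label{th:main}
\begin{enumerate}
\item For any $p$, every connection is equivalent to a possibly degenerate oper, and every irreducible connection is equivalent to an oper.
\item If $p<h$, the trivial connection is not equivalent to an oper.
\item Suppose that $p\ge h$, and that $p\ge 2h'-1$ whenever $h'$ is the Coxeter number of a simple factor of type $E$ or $F$. Then every connection is equivalent to an oper.
\end{enumerate}
\end{THEOREM}

Part (1) follows from Arinkin's theorem by lifting to characteristic zero, and part (2) is a short computation. The substance of the theorem is part (3).

Thus, for simple $G$, all connections are equivalent to opers if and only if $p\ge h$, with at most sixteen exceptions:
\[
\begin{array}{c|c|c}
F_4,\ E_6&E_7&E_8\\\hline
p=13,17,19&p=19,23,29,31&p=31,37,41,43,47,53
\end{array}
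\]
We have not been able to decide these sixteen cases.

\subsection{Classical groups}
For classical groups we also have a complete answer below the threshold. Let $V$ be the standard representation over $\F$, equipped with $\nabla$. We say that $V$ is \emph{cyclic} if it is spanned by the derivatives of one vector. This happens if and only if every eigenvalue of the $p$-curvature has geometric multiplicity at most $p$ (see Section~\ref{ss:modules}). For $\mathrm{GL}(n)$, being equivalent to an oper is the same as being cyclic.

\begin{THEOREM}\label{th:classical}
Suppose $p$ is odd.
\begin{enumerate}
\item If $G=\mathrm{Sp}(2n)$ or $\mathrm{SO}(2n+1)$, a connection is equivalent to an oper if and only if $V$ is cyclic.
\item If $G=\mathrm{SO}(2n)$, $n\ge2$, a connection is equivalent to an oper if and only if either $V$ is cyclic, or the orthogonal complement of some non-isotropic horizontal vector is cyclic.
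\end{enumerate}
\end{THEOREM}

\subsection{Relation to earlier work}
For $\mathrm{GL}(n)$, Theorem~\ref{th:main}(3) is the cyclic vector theorem of N.~Katz \cite{Ka2}. For other groups, the existence results known to us are in characteristic zero. Besides \cite{Ar}, these include the local theorem of E.~Frenkel and X.~Zhu \cite{FZ} and the work of D.~Beraldo, D.~Kazhdan and T.~Schlank \cite{BKS}, which produces opers on semisimple local systems for classical groups. The role of generic opers in the geometric Langlands equivalence is explained in \cite{GLC}, and R.~Kashyap \cite{Kas} has proved a difference analogue of Arinkin's theorem. The $p$-curvature of opers is studied in \cite{JP,BT,Wa}. There the singular points are fixed, whereas we fix the equivalence class over $\F$ and let the singular points vary.

Several of our tools are borrowed. Degeneration to a Higgs field and the deformation complex of an oper structure come from \cite{Ar}. Removing obstructions by attaching rational curves goes back to \cite{KMM}. Cancelling the $p$-curvature by an abelian correction is familiar from \cite{vdP,CZ}. The gauge used in Sections~\ref{sc:limit} and \ref{sc:classical} is a parabolic version of Miura opers \cite{Fr}.

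\subsection{Organization}
Section~\ref{sc:conventions} fixes conventions and proves the first two parts of Theorem~\ref{th:main}. In Section~\ref{sc:plan}, we deduce the case $p\ge2h-1$ from three propositions, which are proved in Sections~\ref{sc:normal}, \ref{sc:limit} and \ref{sc:deform}. Section~\ref{sc:classical} treats the classical groups and $G_2$.

\section{Conventions}\label{sc:conventions}

\subsection{Fields}\label{ss:fields}
Put $\E=\F^p$ and $\Omega=\Omega_{\F/\kk}$. Fix $t\in\F-\E$ and let $\partial=d/dt$. The map
\[C=\partial^{p-1}:\F\to\E\]
is $\E$-linear and surjective, with kernel $\partial\F$.

By Tsen's theorem, finite extensions of $\E$ are $C_1$ fields. Over such a field the Brauer group vanishes, and torsors under connected reductive groups are trivial \cite[8.6]{BS}. If $p$ is odd, a non-degenerate quadratic form in at least two variables takes all non-zero values, and one in at least three variables is isotropic.

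We also use spreading out. A gauge transformation over an extension of $\kk$ is defined over a finitely generated $\kk$-algebra and can be specialized. Hence equivalence to an oper may be checked after enlarging $\kk$. Likewise, if $\nabla+\tau a$ is equivalent to an oper for some $\tau$ transcendental over $\kk$, the same holds for all but finitely many $\tau\in\kk$.

\subsection{Oper structures}
An \emph{oper structure} on $\nabla$ is a flag $gB\in(G/B)(\F)=G(\F)/B(\F)$ such that $\nabla^g$ is an oper. Possibly degenerate oper structures are defined in the same way. These notions are unchanged on passing to the adjoint group, so it is enough to prove Theorem~\ref{th:main} for simple adjoint $G$.

For such $G$, let $f=\sum f_\alpha$ be the sum of negative simple root vectors, and let $\crho$ be the cocharacter that acts on $\fg_j$ with weight $j$. Using $T(\F)$, any oper can be written as
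\begin{equation}\label{eq:oper}
d+(f+v)\,dt\qquad(v\in\fb(\F)).
\end{equation}

Let $B^-$ be the Borel subgroup opposite to $B$. The letter $P$ denotes a parabolic subgroup containing $B^-$. Its Levi subgroup containing $T$ is $L$, its unipotent radical is $U$, and their Lie algebras are $\fl$ and $\fu$. A $P$-connection $\nabla$ has a \emph{Levi part} $\nabla_L$.

\begin{lemma}\label{lm:position}
Every oper structure on a $P$-connection lies in the open set $PB/B$.
\end{lemma}
\begin{proof}
After a gauge transformation from $B^-(\F)$, the flag is $wB$ for an element $w$ of the Weyl group. Non-degeneracy forces $-w\alpha$ to be a root of $P$ for every simple root $\alpha$. So $wB^-w^{-1}\subset P$, and $w\in P$.
\end{proof}

\subsection{The $p$-curvature}
The \emph{$p$-curvature} of $\nabla=d+A$ is $\psi=(\partial+A/dt)^p\in\fg(\F)$. It is horizontal, and gauge transformations act on it by conjugation. By Cartier descent \cite[Theorem~5.1]{Ka1}, a connection with $\psi=0$ comes from a torsor over $\E$, and is therefore equivalent to $d$. For the same reason, in any representation the horizontal vectors are an $\E$-form of $\ker\psi$.

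If $e_i\in\fg(\F)$ are commuting horizontal elements and $a_i\in\F$, Jacobson's formula shows that the $p$-curvature of $\nabla+\sum a_ie_i\,dt$ is
\begin{equation}\label{eq:Jacobson}
\psi+\sum\bigl(a_i^p\,e_i^{[p]}+C(a_i)\,e_i\bigr).
\end{equation}
We write $\fa(\psi)$ for the $\E$-span of $\psi,\psi^{[p]},\psi^{[p^2]},\dots$. It is an abelian subalgebra, and anything that commutes with $\psi$ commutes with $\fa(\psi)$.

\subsection{Proof of Theorem~\ref{th:main}(1) and (2)}
(1) Lift $X$ and $G$ to the Witt vectors of $\kk$, and lift $A$ to the local ring at the generic point of the special fiber. By \cite[Theorem~A]{Ar}, the lifted connection has a possibly degenerate oper structure after a finite extension of the ground field. After this extension, the local ring in question is still a discrete valuation ring with residue field $\F$. As $G/B$ is proper, the flag extends over this ring, and its reduction is a possibly degenerate oper structure on $\nabla$. If one of the simple root components vanishes, $\nabla$ is reducible.

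(2) By Jacobson's formula, the $p$-curvature of \eqref{eq:oper} lies in $f^{[p]}+\fg^{(1-p)}(\F)$, and $f^{[p]}\in\fg_{-p}$. So we must show that $f^{[p]}\neq0$ for $p<h$.

If $p$ is good, then $[f,\fg_{-j}]=\fg_{-j-1}$ for all $j\ge0$ (see \cite[\S2]{Sp}; recall that $G$ is adjoint). Hence $\ad(f)^p\ft=\fg_{-p}\ne0$.

For bad $p$, it suffices to check the claim in a standard Levi subgroup. We take one of type $A_2$ if $p=2$, of type $A_3$ or $B_2$ if $p=3$, and of type $A_5$ if $p=5$. This leaves $B_2$ with $p=2$ and $G_2$ with $p=2,3$. In these cases, let $\alpha$ and $\beta$ be the short and the long simple root. One component of $f^{[p]}$ is $\ad(f_\alpha)^{p-1}f_\beta$, which is $\pm(p-1)!$ times a Chevalley basis vector. \qed

\section{Plan of proof for $p\ge 2h-1$}\label{sc:plan}
In Sections~\ref{sc:plan}--\ref{sc:deform}, $G$ is simple and adjoint, and $p\ge 2h-1$. Then every nilpotent $x\in\fg$ satisfies $x^{[p]}=0$, and $\exp(x)=\sum_{j<p}\ad(x)^j/j!$ belongs to $G$.

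The first proposition makes every connection abelian.

\begin{proposition}\label{pr:normal}
\begin{enumerate}
\item Every $L$-connection is equivalent under $L(\F)$ to a connection $d+a$ whose $p$-curvature $\psi$ lies in $\fl(\E)$, with $a\in\fa(\psi)\otimes_\E\Omega$.
\item Let $\psi\in\fg(\E)$. Its Jordan components $\psi_s,\psi_n$ lie in $\fg(\E)$, and in a common Borel subalgebra defined over the separable closure $\Es$. For every $c\in\E^\times$, some element of $G(\E)$ fixes $\psi_s$ and sends $\psi_n$ to $c\psi_n$.
\end{enumerate}
\end{proposition}

The second gives a case in which non-degeneracy survives specialization. Let $\cO$ be the local ring of $X\times\Spec\kk[[\eps]]$ at the generic point of the special fiber.

\begin{proposition}\label{pr:limit}
\begin{enumerate}
\item A connection with semisimple $p$-curvature is equivalent to an irreducible $L$-connection for some $L$.
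\item Let $d+a$ be an irreducible $L$-connection as in Proposition~\ref{pr:normal}(1), and let $\phi\in 1+\eps\cO$. If the $G$-connection $d+\phi a$ has an oper structure over $\kk((\eps))$, then $d+a$ has an oper structure.
\end{enumerate}
\end{proposition}

The third allows us to deform a connection that has an oper structure.

\begin{proposition}\label{pr:deform}
Let $\fa\subset\fg(\E)$ be a subspace contained in a Borel subalgebra over $\Es$, and let $a,a'\in\fa\otimes_\E\Omega$. Suppose $d+a$ has an oper structure. Then there is an effective divisor $\Delta$ on $X$ with the following property.

Let $\kk'\supset\kk$ be algebraically closed, and let $\phi\in\kk'(X)$ be a non-constant function that vanishes along $\Delta$ and has only simple poles. Then $d+a+\tau\phi a'$ has an oper structure for all but finitely many $\tau\in\kk'$.
\end{proposition}

Such functions $\phi$ always exist. Take $z\in\F-\E$ vanishing along $\Delta$, and put $\phi=z/(z-c)$ for a general $c\in\kk'$.

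\begin{proof}[Proof of Theorem~\ref{th:main}(3) for $p\ge2h-1$]
Suppose first that the $p$-curvature $\psi$ of $\nabla$ is semisimple. By Propositions~\ref{pr:limit}(1) and \ref{pr:normal}(1), we may assume that $\nabla=d+a$ is an irreducible $L$-connection with $\psi\in\fl(\E)$ and $a\in\fa(\psi)\otimes\Omega$.

The trivial connection has the oper structure $\exp(tf)B$. Apply Proposition~\ref{pr:deform} to the trivial connection, with $\fa=\fa(\psi)$, with direction $a$, and with $\kk'$ an algebraic closure of $\kk((\eps))$. We find $\tau\in1+\eps\kk$ such that
\[d+\frac{\tau z}{z-\eps}\,a\]
has an oper structure. It is defined over a finite extension of $\kk((\eps))$, which is again a field of Laurent series over $\kk$. By Proposition~\ref{pr:limit}(2), $\nabla$ has an oper structure.

Now suppose $\psi$ is not semisimple. By Proposition~\ref{pr:normal}, we may assume that
\[\nabla=d+a_s+\psi_n\omega\qquad(a_s\in\fa(\psi_s)\otimes\Omega,\ \omega\in\Omega).\]
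By \eqref{eq:Jacobson}, $d+a_s$ has semisimple $p$-curvature and $\omega$ is not exact. In particular, $d+a_s$ has an oper structure. Apply Proposition~\ref{pr:deform} to it with $a'=\psi_n\,dt$, enlarging $\Delta$ to contain the zeroes and poles of $dt$. We obtain an oper structure on $d+a_s+\psi_n\omega'$, where $\omega'=\tau\phi\,dt$ and $\tau\ne0$.

The form $\omega'$ has a non-zero residue, so it is not exact. Therefore $\omega'=c\omega+d\eta$ with $c\in\E^\times$ and $\eta\in\F$. The gauge transformation $\exp(-\eta\psi_n)$ removes $d\eta$, and Proposition~\ref{pr:normal}(2) removes $c$. Neither changes $a_s$. Thus $d+a_s+\psi_n\omega'$ is equivalent to $\nabla$.
\end{proof}

\section{The abelian normal form}\label{sc:normal}

\subsection{Proof of Proposition~\ref{pr:normal}(1)}
Let $\psi$ be the $p$-curvature of $\nabla$. The elements of $\fa=\fa(\psi)$ are horizontal. We claim that the additive map
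\[\wp:\fa\otimes_\E\F\to\fa,\qquad \sum a_ie_i\mapsto\sum\bigl(a_i^pe_i^{[p]}+C(a_i)e_i\bigr)\]
is onto. Granting this, \eqref{eq:Jacobson} gives $a\in\fa\otimes\Omega$ such that $\nabla-a$ has zero $p$-curvature. Choose a gauge in which $\nabla-a=d$. Since $\psi$ commutes with $\nabla$ and with $a$, it then lies in $\fl(\E)$, as required.

To prove the claim, let $\fa_j$ be the span of the $\psi^{[p^i]}$ with $i\ge j$. On $\fa_j/\fa_{j+1}$, the map $\wp$ is given by $C$, so it is onto. It remains to treat $\fa_j$ when $\fa_j=\fa_{j+1}$. If $e_1,\dots,e_n$ is a basis of this space, so is $e_1^{[p]},\dots,e_n^{[p]}$. Write the equation to be solved in the second basis and extract $p$-th roots. It becomes
\[a+\Phi(a)=b,\qquad \Phi(a)_i=\sum_l c_{il}\,C(a_l)^{1/p}\qquad(a,b\in\F^n,\ c_{il}\in\F).\]
The map $\Phi$ creates no poles outside a fixed finite set, and it divides orders of poles by $p$ up to a bounded error. So it preserves a finite-dimensional space $H^0(X,\cO_X(D))^n$ that contains $b$.

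On this space $\Phi$ is $p^{-1}$-linear. If the coordinates of $a$ are written as $x_i^p$, the map $1+\Phi$ takes the form $(x_i)\mapsto(x_i^p+\text{linear terms})$. This is a finite endomorphism of an affine space, hence surjective. \qed

\subsection{Proof of Proposition~\ref{pr:normal}(2)}
Since $p>h$, it is very good and prime to the order of the Weyl group $W$. We use the following standard facts \cite{SS,Ja}. The centralizer in $G$ of any element of $\fg$ is smooth. The centralizer of a semisimple element is a Levi subgroup. Restriction gives $\kk[\fg]^G\simeq\kk[\ft]^W$. Finally, the Bala--Carter classification of nilpotent orbits holds in $G$ and in its Levi subgroups.

Thus, over $\overline\E$, the element $\psi$ is conjugate to $y+x$, where $y\in\ft(\overline\E)$ and $x\in\fg^{(1)}(\kk)$ commutes with $y$. By Bala--Carter, we may take $x$ to be of degree $2$ in a Levi subalgebra containing $\ft$, graded so that its simple roots have degree $0$ or $2$. As $G$ is adjoint, half of this grading comes from a cocharacter of $T$. This cocharacter fixes $y$ and acts on $x$ with weight one.

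Let $W_y$ be the stabilizer of $y$. The map $\ft^{W_y}\to\ft/W_y$ is a closed embedding because $p\nmid|W_y|$, and $\ft/W_y\to\ft/W$ is \'etale at the image of $y$. Hence $\ft^{W_y}\to\ft/W$ is unramified at $y$. The image of $y$ is an $\E$-point, so $y\in\ft(\Es)$.

The scheme of elements conjugating $\psi$ to $y+x$ is smooth and non-empty, so it has an $\Es$-point. This provides the Borel subalgebra. It also shows that $\psi_s$ and $\psi_n$ are defined over $\Es$, and hence over $\E$ by uniqueness.

Consider the smooth $\E$-group
\[\{(g,c)\in G\times\mathbb G_m:\ \Ad(g)\psi_s=\psi_s,\ \Ad(g)\psi_n=c\psi_n\},\]
and choose a maximal torus $T'$ in it over $\E$. Over $\overline\E$, a conjugate of the above cocharacter splits the character $c:T'\to\mathbb G_m$. So its kernel is a torus. Torsors under this torus are trivial, and therefore $T'(\E)\to\E^\times$ is onto. \qed

\section{Limits of opers}\label{sc:limit}

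\subsection{A splitting criterion}
For a connection $\nabla$ with $p$-curvature $\psi$, put $\nu(\nabla)=\dim\ker(\ad\psi)$. This is the dimension over $\E$ of the space of horizontal elements of $\fg(\F)$.

\begin{lemma}\label{lm:split}
If a $P$-connection $\nabla$ satisfies $\nu(\nabla)\ge\nu(\nabla_L)$, it is equivalent to $\nabla_L$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the sum of the fundamental coweights for the simple roots outside $L$. The weights of $\lambda$ define a filtration of $\fg(\F)$ that is preserved by $\nabla$, and the associated graded connection is $\nabla_L$. By the hypothesis, every homogeneous $\nabla_L$-horizontal element is the leading term of a $\nabla$-horizontal one.

Apply this to $y=d\lambda(1)$. We get a horizontal element of $y+\fu(\F)$. The weights of $\lambda$ on $\fu$ lie between $1-h$ and $-1$, so $\ad y$ is invertible on $\fu$. Our element is therefore conjugate to $y$ under $U(\F)$. After this gauge transformation the matrix of $\nabla$ commutes with $y$, so it lies in $\fl$. The Levi part has not changed.
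\end{proof}

\subsection{Proof of Proposition~\ref{pr:limit}}
(1) Choose a minimal $P$ such that $\nabla$ is equivalent to a $P$-connection. Then $\nabla_L$ is irreducible. The $p$-curvatures of $\nabla$ and $\nabla_L$ have the same characteristic polynomial on $\fg$, and the first is semisimple. So $\nu(\nabla)\ge\nu(\nabla_L)$, and Lemma~\ref{lm:split} applies.

(2) By Lemma~\ref{lm:position}, the oper structure on $d+\phi a$ has the form $ulB$ with $u\in U$ and $l\in L$. Since the flag variety of $L$ is proper, we may take $l\in L(\cO)$. Then
\[(d+\phi a)^{ul}=(d+\phi a)^l+\sum_\alpha b_\alpha f_\alpha\,dt,\]
where $\alpha$ runs over the simple roots outside $L$, and $b_\alpha\ne0$. The corresponding fundamental coweights are central in $L$. Evaluating them at powers of $\eps$, we make all the $b_\alpha$ units of $\cO$ without changing the first term.

Let $\nabla'$ be the reduction of the resulting connection modulo $\eps$. Its Levi part is a possibly degenerate $L$-oper equivalent to $d+a$. By irreducibility it is an $L$-oper. Hence $\nabla'$ is an oper.

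By \eqref{eq:Jacobson}, the $p$-curvature of $d+\phi a$ lies in the span of $\fa(\psi)$. So its centralizer contains that of $\psi$. By semicontinuity,
\[\nu(\nabla')\ge\nu(d+\phi a)\ge\nu(d+a).\]
Lemma~\ref{lm:split} shows that $\nabla'$ is equivalent to $d+a$. \qed

\section{Attaching rational curves}\label{sc:deform}
We now prove Proposition~\ref{pr:deform}. The given oper structure may well be obstructed. We attach a rational curve to $X$ at each pole of $\phi$, and construct an unobstructed oper structure on the resulting nodal curve.

\subsection{Deformations}
Let $\cX$ be a flat projective curve over $\kk[[\eps]]$ with special fiber $\cX_0$. Let $\cK$ be a line bundle on $\cX$ with a map $\Omega_{\cX/\kk[[\eps]]}\to\cK$, and consider a $G$-bundle with a $\cK$-connection in the sense of \cite[\S2.4]{Ar}. Given a local frame and a local generator $D$ of $\cK^{-1}$, the connection is an operator $D+A$ with $A$ a regular $\fg$-valued function.

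A possibly degenerate oper structure $s_0$ over $\cX_0$ gives a first order operator
\[\Theta:(\fg/\fb)_{s_0}\to(\fg/\fg^{(-1)})_{s_0}\otimes\cK,\qquad \xi\mapsto D\xi+[A,\xi].\]

\begin{lemma}\label{lm:lift}
If $\Theta$ is a surjective map of sheaves and $H^1(\cX_0,\ker\Theta)=0$, then $s_0$ extends to a possibly degenerate oper structure over $\cX$.
\end{lemma}
\begin{proof}
Suppose $s_0$ has been extended modulo $\eps^n$. Locally, the flag lifts modulo $\eps^{n+1}$. Changing a lift by $\eps^n\xi$ changes the error in the oper condition by $\eps^n\Theta(\xi)$, so the error can be removed locally. The differences of the corrected lifts form a cocycle with values in $\ker\Theta$. It is a coboundary, and the lifts can be made to agree. The resulting formal section of the flag bundle is algebraic because $\cX$ is projective.
\end{proof}

\subsection{A rational function}
Let $R$ be a rational function on $\mathbb P^1$ with a simple critical point $r$ that is not a pole. Then $w=\sqrt{R-R(r)}$ is a formal coordinate at $r$. For $e\ge1$, call a function \emph{$e$-even} at $r$ if it is regular there and the coefficients of $w,w^3,\dots,w^{2e-3}$ in its expansion vanish. In other words, it agrees with a power series in $R-R(r)$ modulo $w^{2e-2}$.

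\begin{lemma}\label{lm:model}
Suppose $p\ge2e+1$ and $R=x+1/x$. Let $Q$ be a polynomial of degree less than $2e-2$. If $x^{-2e}Q(x)$ is $e$-even at $x=\pm1$, then $Q=0$.
\end{lemma}
\begin{proof}
Put $w=(x-1)/(x+1)$, so that $w^2=(R-2)/(R+2)$. The function
\[\Pi=(R+2)^{-2e}x^{-2e}Q(x)=(x+1)^{-4e}Q(x)\]
is a polynomial in $w$ of degree at most $4e$, and it vanishes to order at least $2e+3$ at $w=1$. Moreover, $\Pi$ is $e$-even at $w=0$, and $w^{-4e}\Pi$ is $e$-even at $w=\infty$. So $\Pi$ involves only the $2e+3$ exponents
\[0,2,4,\dots,4e,\qquad 2e-1,\ 2e+1.\]

If $p>2e+1$, these exponents are distinct modulo $p$. The equations $(w\partial_w)^j\Pi|_{w=1}=0$ for $0\le j\le2e+2$ form an invertible Vandermonde system, so $\Pi=0$.

If $p=2e+1$, then $w^p-1$ divides $\Pi$. The only coincidences among the exponents modulo $p$ are $0\equiv p$ and $p-2\equiv2p-2$. Hence $\Pi=(w^p-1)(b+b'w^{p-2})$ with $b,b'\in\kk$. This vanishes to order $p+2$ at $w=1$ only if $b=b'=0$.
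\end{proof}

\begin{lemma}\label{lm:R}
Let $m\ge1$. After enlarging $\kk$, there is a rational function $R(u)$ with the following properties.
\begin{enumerate}
\item $R=u+O(u^{-m})$ at infinity. The finite poles $y_0=0,y_1,\dots,y_N$ of $R$ are simple, and so are all its critical points.
\item For $1\le e\le h-1$, let $\cE_e$ be the sheaf of those sections of
\[\cO_{\mathbb P^1}\Bigl(e[0]+2e\sum_{j=1}^N[y_j]-(m-1)e[\infty]\Bigr)\]
that are $e$-even at the critical points. Then $H^1(\mathbb P^1,\cE_e)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $N=(m+3)h$ and distinct points $y_0=0,y_1,\dots,y_N\in\kk$. Over $\kk((\delta))$, put
\[R=u+\delta^2\prod_{j=0}^N(u-y_j)^{-1}.\]
In the coordinate $x=(u-y_j)/\delta$, we have
\begin{equation}\label{eq:zoom}
(R-y_j)/\delta\equiv x+b_j/x\pmod\delta\qquad(b_j\in\kk^\times).
\end{equation}
So there are two simple critical points $r_j^\pm$ near each $y_j$. Since $\deg R=N+2$, there are no others. This proves (1).

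It suffices to prove (2) for the subsheaf of sections that are regular at $0$ and vanish to order $2e$ at $r_0^\pm$. This subsheaf is cut out from a line bundle by $2e-2$ linear conditions at each pair $r_j^\pm$, $j\ge1$. The global sections of the line bundle are
\[\xi_Q=\frac{(u-r_0^+)^{2e}(u-r_0^-)^{2e}\,Q(u)}{\prod_{j\ge1}(u-y_j)^{2e}},\qquad \deg Q\le 2eN-(m+3)e,\]
and its $H^1$ vanishes. We must show that the $(2e-2)N$ conditions are independent on these sections. Consider
\[Q_{j,i}=\delta^{2e-i}(u-y_j)^i\prod_{l\ge1,\ l\ne j}(u-y_l)^{2e-2}\qquad(1\le j\le N,\ 0\le i<2e-2).\]
Their degrees are less than $(2e-2)N$, so they are within the allowed range.

Expand $\xi_{Q_{j,i}}$ in the coordinate $x=(u-y_l)/\delta$, where $l\ge1$, and reduce modulo $\delta$. The result is zero if $l\ne j$, and a non-zero multiple of $x^{i-2e}$ if $l=j$. Write the evenness conditions at $r_l^\pm$ using the function $(R-y_l)/\delta$. By \eqref{eq:zoom}, they are then defined over $\kk[[\delta]]$ and reduce to the conditions for $x+b_l/x$. Thus their values on the $\xi_{Q_{j,i}}$ form a square matrix that is block diagonal modulo $\delta$. Each block is invertible by Lemma~\ref{lm:model}.
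\end{proof}

\subsection{Choice of frames}
We turn to Proposition~\ref{pr:deform}. Write $\nabla=d+a$ in a gauge where it has the form \eqref{eq:oper}.

The Borel subalgebra containing $\fa$ defines a flag $s^-$ on an \'etale cover of a dense open subset of $X$. It has zero derivative, since it is defined over $\Es$, and it contains $a$. So it is preserved by $\nabla$. By Lemma~\ref{lm:position}, it is generically opposite to the oper flag. Choose a dense open set $X^\circ\subset X$ over which the cover is finite \'etale, the two flags are opposite, $t$, $v$ and $a'$ are regular, and $dt$ has no zeroes.

We use the following formula repeatedly. Multiply the frame of an operator $D+f+v$ by $\crho(c)^{-1}$, and the vector field by $c$. The result is
\begin{equation}\label{eq:twist}
cD+f+\sum_{j\ge0}c^{j+1}v_j-D(c)\crho,
\end{equation}
where $v_j$ is the component of $v$ in $\fg_j$.

At each point of $X-X^\circ$, apply this with $c$ vanishing to high order. We obtain a line bundle $K\supset\Omega_X$, equal to $\Omega_X$ on $X^\circ$, and a $B$-bundle on $X$. In its frames, $\nabla$ is a $K$-connection of the form $D+f+v$ with $v$ regular and $\fb$-valued. Choose $\Delta$ with support $X-X^\circ$ so large that $\phi a'(D)$ is regular in these frames along $\Delta$ whenever $\phi$ vanishes along $\Delta$. These choices are stable under extension of the ground field, so we now write $\kk$ for $\kk'$.

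The poles $x_1,\dots,x_n$ of $\phi$ lie in $X^\circ$, and $n\ge1$. Near $x_i$, we write $t$ for the local coordinate $t-t(x_i)$. A change of frame by a unipotent element of $B(\kk[[t]])$ takes $s^-$ to $B^-$. In the new frame, $v$ and $a'$ have no components of positive degree. Approximate this element by a unipotent element of $B(\cO_{X,x_i})$. We get a frame near $x_i$ in which $\nabla$ has the form \eqref{eq:oper} with $v$ regular, $\phi a'$ has at most a simple pole, and
\begin{equation}\label{eq:Miura}
\text{the components of positive degree of $v$ and $\phi a'$ are $O(t^h)$.}
\end{equation}

\subsection{The family of curves}
Let $\cX$ be the blow-up of $X\times\Spec\kk[[\eps]]$ at the points $(x_i,0)$. Its special fiber is the union of $X$ and projective lines $Y_i$ with coordinate $u=t/\eps$. The node of $Y_i$ is at $u=\infty$, and $tz=\eps$ there, with $z=1/u$. Let $\sigma_i$ be the section $u=0$.

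Fix a large integer $m$. Pull back the bundle to $\cX$, and apply \eqref{eq:twist} with $c$ a local equation of the divisor
\[Z=mX+\sum Y_i.\]
Explicitly, take $c=\eps^m$ away from the $Y_i$, $c=z^mt$ near a node, and $c=\eps$ in the chart $u\ne\infty$. Since $Z$ is effective, the transition functions remain regular and $B$-valued. The function $D(c)$ equals $(1-m)z^m$ near a node and is zero in the other charts. So $\nabla$ is a regular $K(Z)$-connection on the new bundle.

Finally, near each $\sigma_i$ multiply the frame by $\crho(u)$, and put $\cK=K(Z+\sum\sigma_i)$. The generator of $\cK^{-1}$ there is $u\partial_u=t\partial_t$. Compared with the frame of \eqref{eq:Miura}, a matrix component of degree $j$ has now been multiplied by $t(\eps/u)^j$, and $\crho$ has been added to the matrix of $\nabla$. By \eqref{eq:Miura}, $\nabla$ is still regular, and $\phi a'$ has no pole along $\sigma_i$.

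Thus $\phi a'$ has poles only along the special fiber. For $M$ large,
\[\nabla+\eps^M\phi a'\]
is a $\cK$-connection on all of $\cX$, and it agrees with $\nabla$ on the special fiber. By \eqref{eq:twist}, its restriction to $X$ is the Higgs field $f$, because the vector field $cD$ vanishes on $X$. Its restriction to $Y_i-\{0,\infty\}$ is $d+f\,du$. In terms of the latter frame, the bundle on $Y_i$ has the frame $\crho(u)$ at $0$ and the frame $\crho(u^{m-1})$ at $\infty$.

\subsection{An oper structure on the special fiber}
Take $R$ from Lemma~\ref{lm:R}, enlarging $\kk$ if necessary. Define $s_0$ to be the tautological flag $B$ on $X$, and the flag
\[\gamma B,\qquad\gamma=\exp((R-u)f),\]
on each $Y_i$. In the frame at $\infty$, the latter is $\exp(u^{m-1}(R-u)f)B$, so the two flags agree at the nodes.

On $Y_i$ we have $(d+f\,du)^\gamma=d+f\,dR$. The following frames are regular and compatible with $s_0$:
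\begin{equation}\label{eq:frames}
\gamma\crho(u^{m-1})\text{ at }\infty,\qquad \gamma\crho(u)\text{ at }0,\qquad \gamma\crho(R^{-2})n_j\text{ at }y_j\ (j\ge1),
\end{equation}
and $\gamma$ at all other points. Here $n_j$ is a suitable unipotent $B$-valued rational function. To find it, use the principal homomorphism $\mathrm{SL}(2)\to G$, which exists because $p\ge h$ \cite{Se}, and the identity
\[\begin{pmatrix}1&0\\R&1\end{pmatrix}\begin{pmatrix}R^{-1}&-1\\0&R\end{pmatrix}=\begin{pmatrix}R^{-1}&-1\\1&0\end{pmatrix}.\]
In the frames \eqref{eq:frames}, the coefficient of $f$ is $R'$, $u^2R'$ and $R^{-2}R'$, respectively. Each is a unit. So the simple root components of $s_0$ vanish only at the critical points of $R$.

\begin{lemma}
The oper structure $s_0$ satisfies the hypotheses of Lemma~\ref{lm:lift}.
\end{lemma}
\begin{proof}
The weights of the principal $\mathrm{SL}(2)$ on $\fg$ are at most $2h-2<p$. So $\fg$ is a direct sum of irreducible modules of dimension $2e+1$ with $1\le e\le h-1$. In particular, $\ad f:\fg_{-j}\to\fg_{-j-1}$ is onto for $j\ge1$.

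Wherever the simple root components are invertible, we can therefore solve $\Theta(\xi)=\eta$ one degree at a time, starting from the lowest. This proves that $\Theta$ is surjective away from the critical points of $R$, both on $\cX_0$ and on each of its components.

On $Y_i$, all the frames come from $\mathrm{SL}(2)$, so $\Theta$ splits according to the summands of $\fg$. In the frame $\gamma$, a summand of dimension $2e+1$ contributes the operator
\begin{equation}\label{eq:string}
(\xi_1,\dots,\xi_e)\mapsto(d\xi_l+\xi_{l-1}\,dR)_{2\le l\le e}.
\end{equation}

Let us check that \eqref{eq:string} is onto at a critical point. It is linear over $p$-th powers, so we may use formal series and take $dR=2w\,dw$. Consider a term $w^jdw$ in position $l$. If $j\ge1$, take $\xi_{l-1}=w^{j-1}/2$. This leaves either no error or a multiple of $w^{j-2}dw$ in position $l-1$, with $j\ge2$. So we may assume $j=0$. Then take $\xi_l=w$, and let $\xi_{l+i}$ be the appropriate multiple of $w^{2i+1}$. This requires division only by odd numbers up to $2e-3<p$.

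The kernel of \eqref{eq:string} is determined by $\xi_e$, since $\xi_{e-j}=(-d/dR)^j\xi_e$. At a critical point, these functions are all regular exactly when $\xi_e$ is $e$-even. At any other point, it is enough for the component of degree $-e$ to be regular in a compatible frame. By \eqref{eq:frames}, this means that $\xi_e$ vanishes to order $(m-1)e$ at $\infty$, and has poles of order at most $e$ at $0$ and at most $2e$ at the other $y_j$. Thus the kernel is the sheaf $\cE_e$ of Lemma~\ref{lm:R}, and its $H^1$ vanishes.

On $X$, we have $\Theta=\ad f$. Its kernel $\cE_X$ is an iterated extension of line bundles $\cK^{-e}|_X$ with $e\ge1$. Since
\[\deg\cK|_X=\deg K+n(1-m),\]
we have $H^1(X,\cE_X(-\sum x_i))=0$ if $m$ was chosen large enough. Finally, $\ker\Theta$ contains $\cE_X(-\sum x_i)$, and the quotient is the direct sum of the kernels on the $Y_i$. So $H^1(\cX_0,\ker\Theta)=0$.
\end{proof}

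By Lemma~\ref{lm:lift}, $s_0$ extends over $\cX$. The simple root components of the extension are non-zero, because those of $s_0$ are. Hence $\nabla+\eps^M\phi a'$ has an oper structure over $\kk((\eps))$. Spreading out proves Proposition~\ref{pr:deform}. \qed

\section{Classical groups and $G_2$}\label{sc:classical}

\subsection{Differential modules}\label{ss:modules}
We recall some standard facts (compare \cite{vdP}). The ring $\cD=\F[\partial]$ is an Azumaya algebra of rank $p^2$ over its center $\E[\lambda]$, where $\lambda=\partial^p$ acts on modules as the $p$-curvature $\psi$. Let $\chi\in\E[\lambda]$ be irreducible, and put $\E'=\E[\lambda]/\chi$. Then $\cD/\chi$ is the algebra of $p\times p$ matrices over $\E'$. Its simple module $S$ has endomorphism field $\E'$ and dimension $p$ over $\E'$, and it is free of rank one over $\F[\lambda]/\chi$.

Consequently, for a finite-dimensional module $V$, the number
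\[\mu_S(V)=\dim_{\E'}\Hom_\cD(S,V)\]
is the geometric multiplicity of each root of $\chi$ as an eigenvalue of $\psi$. It is also the length of $V/\chi V$. By Nakayama's lemma, $V$ is cyclic if and only if $\mu_S(V)\le p$ for all $S$. In particular, subquotients of cyclic modules are cyclic, and so are all modules of dimension at most $p$.

Write $H^0(V)$ and $H^1(V)$ for the kernel and cokernel of $\partial$ on $V$. Composing the natural pairing with $C$ gives an $\E$-linear duality between $V$ and $V^*$, and hence between $H^1(V)$ and $H^0(V^*)$.

For the rest of the proof of Theorem~\ref{th:classical}, $p$ is odd, and $V$ has a non-degenerate horizontal symmetric or alternating form. The \emph{index} of $v\in V$ is the least $j$ such that $\langle v,\partial^jv\rangle\ne0$. For $\mathrm{Sp}(2n)$ and $\mathrm{SO}(2n+1)$, oper structures are the flags generated by the derivatives of a vector of index $\dim V-1$. Such a vector is cyclic, which proves necessity in Theorem~\ref{th:classical}(1). For $\mathrm{SO}(2n)$, an oper structure exists if and only if there is a vector of index $2n-2$.

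\subsection{Proof of Theorem~\ref{th:classical}(1)}\label{ss:BC}
Let $V$ be cyclic. We use induction on $\dim V$. If $V$ has no non-zero isotropic submodule, Theorem~\ref{th:main}(1) applies. Otherwise, choose a simple isotropic submodule $S$, and put
\[V'=S^\perp/S,\qquad \mu=\mu_S(V)\le p,\qquad \mu'=\mu_S(V').\]
The stabilizer of $S$ is a parabolic subgroup with nilradical $\fu_1\oplus\fu_2$. Here $\fu_1=S\otimes V'$, while $\fu_2$ is $\Sym^2S$ in the symplectic case and $\bigwedge^2S$ in the orthogonal case. Omitting $dt$, write
\[\nabla=\nabla_L+x_1+x_2\qquad(x_i\in\fu_i).\]
Gauge transformations from $\exp(\fu_2)$ change $x_2$ arbitrarily within its class in $H^1(\fu_2)$. For $y\in\fu_1$, the transformation $\exp(y)$ acts by
\begin{equation}\label{eq:gauge}
(x_1,x_2)\mapsto\bigl(x_1+\partial y,\ x_2-[y,x_1]-\tfrac12[y,\partial y]\bigr).
\end{equation}

Assume for now that $V'\ne0$. By induction, it has a vector $v$ of index $\dim V'-1$. Every non-zero $w\in S$ is cyclic, and the derivatives of $w$ and $v$ define an oper structure on $\nabla_L$. The corresponding highest weight vector of $\fu_1$ is $w\otimes v$. Hence
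\[\nabla_L+w\otimes v\]
has an oper structure. We look for $w\ne0$ such that this connection is equivalent to $\nabla$.

The $\E'$-linear map $S\to H^1(\fu_1)$ sending $w$ to the class of $w\otimes v$ is onto. Indeed, its dual is the contraction
\begin{equation}\label{eq:contraction}
H^0(S^*\otimes V')\to S^*,\qquad y\mapsto\langle y,v\rangle,
\end{equation}
which is injective because $v$ is cyclic. Let $S_0\subset S$ be the kernel, so that $\dim_{\E'}S_0=p-\mu'$.

Note also that $H^1(\fu_2)$ is dual to the space of horizontal forms $\beta$ on $S$ of the appropriate symmetry. A non-zero $\beta$ is non-degenerate. Its product with the form on $V'$ is a horizontal symplectic form $(\,,\,)_\beta$ on $\fu_1$, which equals $\beta([\,,\,])$ up to a fixed non-zero constant.

\smallskip
\emph{Case I: the class of $x_1$ is non-zero.} Choose $w$ so that $w\otimes v$ is in this class. By \eqref{eq:gauge}, we may assume $x_1=w\otimes v$. For every $\beta\ne0$, duality gives $y\in H^0(\fu_1)$ with $C(y,x_1)_\beta\ne0$. So $y\mapsto[y,x_1]$ maps $H^0(\fu_1)$ onto $H^1(\fu_2)$. By \eqref{eq:gauge}, we can remove $x_2$ without changing $x_1$.

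\smallskip
\emph{Case II: the class of $x_1$ is zero.} We may assume $x_1=0$. Then $V$ is the orthogonal sum of $V'$ and an extension of $S^*$ by $S$. Hence $\mu\ge\mu'+1$, and $S_0\ne0$. For $w\in S_0$, write $w\otimes v=\partial y$. By \eqref{eq:gauge}, it suffices to find $w\ne0$ such that
\begin{equation}\label{eq:quadric}
q(w):=\tfrac12[y,\partial y]\quad\text{equals}\quad x_2\quad\text{in }H^1(\fu_2).
\end{equation}

There is nothing to do if $H^1(\fu_2)=0$. Otherwise $S$ is self-dual, and $\E'$ carries the adjoint involution $\lambda\mapsto-\lambda$. Let $\E''$ be its fixed field. We have $[\E':\E'']=2$ unless $S$ is the trivial module $\F$. The space $H^1(\fu_2)$ is a line over $\E''$, and $q$ is a quadratic form on $S_0$ over $\E''$.

This form is non-degenerate. Indeed, suppose $w$ is in its radical, and fix $\beta\ne0$. Then $C\beta(\langle y,v\rangle,w')=0$ for all $w'\in S_0$. So $\langle y,v\rangle$ lies in the image of \eqref{eq:contraction}, where $S^*$ is identified with $S$ by $\beta$. Subtracting a horizontal element from $y$, we may assume $\langle y,v\rangle=0$. Differentiate repeatedly, using $\partial y=w\otimes v$ and the index of $v$. We get $\langle y,\partial^jv\rangle=0$ for all $j<\dim V'$. Thus $y=0$ and $w=0$.

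We have $p-\mu'\ge p-\mu+1$. If the class of $x_2$ is zero, the extension of $S^*$ by $S$ splits, and $p-\mu'\ge p-\mu+2$. Suppose that $S$ is non-trivial or that $\mu<p$. Then $q$ has at least two variables over $\E''$, and at least three if the class of $x_2$ is zero. By Section~\ref{ss:fields}, \eqref{eq:quadric} has a non-zero solution.

If $V'=0$, then $V$ is symplectic, and we use the opers $\nabla_L+w^2$ instead. Here $S_0=S$ and $q(w)$ is the class of $w^2$. When $H^1(\fu_2)\ne0$, this is a non-degenerate form in at least $p\ge3$ variables, and we conclude in the same way.

\smallskip
\emph{The remaining case.} We are left with $V$ symplectic and $\dim\ker\psi=p$. We may also assume that every horizontal line falls under Case~II. Then every horizontal vector $z\ne0$ lies in a two-dimensional orthogonal summand on which $\psi^2=0$. It follows that $z\notin\psi^2V$, and that $\langle y,z\rangle\ne0$ if $z=\psi y$.

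Let $V_0$ be the generalized kernel of $\psi$. The submodule $\psi^2V_0$ has no non-zero horizontal vectors, so it is zero. The rule $\psi y\mapsto\langle y,\psi y\rangle$ defines an anisotropic quadratic form on the $\E$-space $H^0(\psi V_0)$, so $\dim\psi V_0\le2$. This dimension equals $\dim V_0-p$, which is odd. Hence $\psi V_0$ is a line, and we take $S=\psi V_0$.

Now the class of $x_2$ is non-zero. The module $V'$ is the orthogonal sum of a module with $\psi=0$ and a module on which $\psi$ is invertible. Both have horizontal similitudes with any prescribed multiplier $c\in\E^\times$. For the first, this holds because it comes from a symplectic space over $\E$. For the second, use $a+b\psi$ with $a,b\in\E[\psi^2]$ and $a^2-\psi^2b^2=c$; such $a,b$ exist by Section~\ref{ss:fields} and Hensel's lemma.

Applying such a similitude to $v$ multiplies $q$ by $c$. Since $q\ne0$, we can choose $c$ so that \eqref{eq:quadric} is solvable. \qed

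\subsection{Proof of Theorem~\ref{th:classical}(2)}
Suppose $v$ has index $2n-2$. Then $v,\partial v,\dots,\partial^{2n-2}v$ span a non-degenerate hyperplane. Either $v$ is cyclic, or this hyperplane is a submodule. In the second case, $\psi$ is skew-symmetric on the orthogonal line and so vanishes there. That line is therefore spanned by a horizontal vector.

Conversely, suppose the orthogonal complement of a non-isotropic horizontal vector is cyclic. By part (1), it contains a vector of index $2n-2$.

Finally, suppose $V$ is cyclic. Since $\psi$ has even rank, $\dim\ker\psi$ is even, and hence at most $p-1$. So the orthogonal sum $V\oplus\F z$, with $z$ horizontal and non-isotropic, is still cyclic. By part (1), it contains a vector $v$ of index $2n$. As $v$ is cyclic, $\langle v,z\rangle\ne0$, and we may rescale $v$ so that $\langle v,z\rangle=1$. Then $\partial v$ lies in $V$ and has index $2n-2$. \qed

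\subsection{End of the proof of Theorem~\ref{th:main}}
Types $E$ and $F$ were treated in Section~\ref{sc:plan}. Suppose $p\ge h$. In type $A$, we lift the connection to $\mathrm{GL}(h)$. In the other classical types, $p$ is odd and we lift it to $\mathrm{Sp}$ or $\mathrm{SO}$.

In types $A$, $B$ and $C$, we have $\dim V\le p$, so $V$ is cyclic. In type $D$, we have $\dim V\le p+1$. If $V$ is not cyclic, then $\psi$ is scalar, hence zero, and the second condition of Theorem~\ref{th:classical}(2) holds.

It remains to consider $G_2$ with $p\ge7$. By Theorem~\ref{th:main}(1), we may assume that $\nabla$ reduces to a maximal parabolic subgroup.

Suppose it reduces to the one with nilradical $\fu_1\oplus\fu_2$ of dimensions $4$ and $1$. The Levi part is a $\mathrm{GL}(2)$-connection, so it has an oper structure. The module $\fu_1$ is a twisted symmetric cube of the standard module, and its highest weight vector $v$ for this oper structure is cyclic. The connection $\nabla_L+wv$ has an oper structure for every $w\in\F^\times$. As before, $w\mapsto wv$ maps $\F$ onto $H^1(\fu_1)$, with kernel of dimension at least $p-4\ge3$ over $\E$.

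If $H^1(\fu_2)=0$, this finishes the argument. Otherwise $\fu_2$ is the trivial module, and the bracket is a horizontal symplectic form on $\fu_1$ for which $v$ has index $3$. Cases I and II of Section~\ref{ss:BC} then apply with $S=\F$ and $V'=\fu_1$, and $q$ has at least three variables.

Suppose instead that $\nabla$ reduces only to the other maximal parabolic subgroup. Then its Levi part is irreducible. The graded pieces of the nilradical are
\[\fu_1=S,\qquad\fu_2=\textstyle\bigwedge^2S,\qquad\fu_3=S\otimes\bigwedge^2S,\]
where $S$ is a simple module of dimension two. So $\partial$ is bijective on $\fu_1$ and $\fu_3$, and $\nabla$ is equivalent to $\nabla_L+x_2$, where only the class of $x_2$ in $H^1(\fu_2)$ matters.

For every non-zero $y\in S$, the connection $\nabla_L+\partial y$ has an oper structure, and it is equivalent to $\nabla_L+\frac12[y,\partial y]$. If $H^1(\fu_2)=0$, we are done. Otherwise $H^1(\fu_2)\simeq\E$, and the class of $\frac12[y,\partial y]$ is a non-degenerate quadratic form in $2p$ variables over $\E$. It takes the value $x_2$ at some $y\ne0$. \qed

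\end{document}
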